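\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corl}[thm]{Corollary}
\numberwithin{equation}{section}
\def\SSS{\mathfrak S} \def\AAA{\mathfrak A} \def\VB{{\rm VB}}
\def\Out{{\rm Out}} \def\Z{\mathbb Z} \def\supp{\operatorname{supp}}
\def\SS{\mathcal S} \def\WW{\mathcal W} \def\id{{\rm id}}

\title{Virtual braids, cablings and permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\VB_n$ denote the virtual braid group on $n$ strands. We classify the
homomorphisms $\VB_n\to\VB_m$ for $n\ge5$ and $m<n(n-1)/2$, and also for
$m\le n\le4$. For $n\ge7$ they are twisted cablings, and this description
fails as soon as $m\ge n(n-1)/2$. We also prove that, for every $m$, each
finite subgroup of $\VB_m$ is conjugate into the symmetric group.
\end{abstract}

\maketitle

\section{Introduction}

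Homomorphisms between braid groups have been classified over a slowly growing
range. After the work of Artin \cite{Ar} and Dyer--Grossman \cite{DG}, the
homomorphisms $B_n\to B_m$ were listed, for $n$ not too small, by Lin
\cite{Lin} for $m<n$, by Castel \cite{Ca} for $m\le n+1$, and by
Chen--Kordek--Margalit \cite{CKM} for $m\le2n$. Recently
De Pool--Huxford--Minahan--Schillewaert \cite{DHMS} found the irreducible ones
for $n\ge5$ and all $m$.

For Kauffman's virtual braid groups \cite{Ka}, Bellingeri--Paris \cite{BP}
classified the homomorphisms $\VB_n\to\SSS_m$, $\SSS_n\to\VB_m$ and
$\VB_n\to\VB_m$ when $n\ge5$ and $m\le n$. They left open $n=3$ and $n=4$, for
which the homomorphisms to $\SSS_n$ were later listed by
Dekimpe--Gon\c calves--Ocampo \cite{DGO}. We know of no classification of the
homomorphisms $\VB_n\to\VB_m$ with $m>n\ge3$. A related problem is the
conjecture of Gavazzi--Martin \cite{GM} that the finite subgroups of a virtual
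Artin group are conjugate into its Coxeter group. They prove it in the locally
reducible case, which includes $\VB_3$, and record it as open for virtual
braid groups.

In this paper we obtain:
\begin{itemize}
\item[(1)] the homomorphisms from any finite group to any $\VB_m$, which
settles that conjecture for virtual braid groups;
\item[(2)] the solutions of the Yang--Baxter equation in virtual braid groups,
on any number of strands;
\item[(3)] the homomorphisms $\VB_n\to\VB_m$ for $n\ge5$ and $m<\binom n2$;
\item[(4)] the homomorphisms $\VB_n\to\VB_m$ for $m\le n\le4$.
\end{itemize}
The bound in (3) is optimal for the description we give. We do not classify
the homomorphisms with $m\ge\binom n2$ and $n\ge5$, nor those with $m>n$ and
$n=3,4$.

From \cite{BP} we take the idea of studying the action of $\SSS_m$ on the Artin
group $\ker(\VB_m\to\SSS_m)$ through amalgamated products. For (1) we follow
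the strategy of \cite{GM}, with the cube complex of Godelle--Paris \cite{GP} in
place of the Deligne complex. Transvections and twisted cablings are modelled
on \cite{Ca,CKM}. Lemma \ref{cut} is in the spirit of the Crisp--McCammond
lattice of cut curves (see \cite{Ha}) and of Huang's four-cycle condition
\cite{Hu}, and Lemma \ref{ribbon} is akin to Godelle's ribbon property
\cite{Go}.

Section \ref{s2} contains the statements and their corollaries, and Section
\ref{s3} the tools. Items (1) to (4) are proved in Sections \ref{s4} to
\ref{s7}, in this order.

\section{Definitions and statements}\label{s2}

Let $\Omega$ be a finite set. An \emph{arrow} is an ordered pair of distinct
points of $\Omega$. Let $K(\Omega)$ be the Artin group with a generator
$\delta_{u,v}$ for each arrow $(u,v)$ and relations
\[
\delta_{u,v}\delta_{u',v'}=\delta_{u',v'}\delta_{u,v},\qquad
\delta_{u,v}\delta_{v,w}\delta_{u,v}=\delta_{v,w}\delta_{u,v}\delta_{v,w},
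\]
where different letters denote different points. Permutations act on the
indices, and we set $\VB(\Omega)=K(\Omega)\rtimes\SSS(\Omega)$. For
$\Omega=\{1,\dots,n\}$ this is $\VB_n$, with its usual generators
$\sigma_i=\delta_{i,i+1}$ and $\tau_i=(i,i+1)$; see \cite{BB} or
\cite[Proposition 3.1]{BP}. For infinite $\Omega$ we take the union over finite
subsets. The retractions $\pi_K,\pi_P:\VB(\Omega)\to\SSS(\Omega)$ send
$\delta_{u,v}$ to $1$ and to the transposition of $u$ and $v$, respectively.
The automorphisms $\zeta_1,\zeta_2$ fix the permutations and send
$\delta_{u,v}$ to $\delta_{v,u}$ and to $\delta_{u,v}^{-1}$.

A homomorphism $\psi$ defined on $\VB_n$ is determined by $\psi|_{\SSS_n}$ and
$\psi(\sigma_1)$. It is \emph{Abelian} if its image is. A \emph{transvection}
of $\psi$ is a homomorphism $\gamma\mapsto\psi(\gamma)\chi(\gamma)$, where
$\chi$ is Abelian and its image centralizes that of $\psi$. \emph{Direct sums}
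are formed using $\VB(\Omega)\times\VB(\Omega')\subset\VB(\Omega\sqcup\Omega')$.

\begin{thm}\label{finite}
For every $m$, each finite subgroup of $\VB_m$ is conjugate to a subgroup of
$\SSS_m$. Thus the conjugacy classes of homomorphisms from a finite group $G$
to $\VB_m$ correspond to the isomorphism classes of $G$-sets of size $m$.
\end{thm}

Let $V$ be a finite set and let $V_i=\{i\}\times V$ for $i\in\Z$. A subscript
$i$ on a point or subset of $V$, or on an element of $\VB(V)$, denotes its copy
in the block $V_i$. For $y\in\VB(V_1\cup V_2)$, let $y_i$ be its translate in
$\VB(V_i\cup V_{i+1})$. For $U\subset V$, let $P_U$ be the permutation that
exchanges $u_1$ and $u_2$ for all $u\in U$. We call $y$ a \emph{Yang--Baxter
element} if $y_1y_2y_1=y_2y_1y_2$. It then defines a homomorphism
\[
\psi_y:\VB_n\to\VB(V_1\cup\dots\cup V_n),\qquad
\sigma_i\mapsto y_i,\quad \tau_i\mapsto(P_V)_i .
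\]

We now construct Yang--Baxter elements. Choose a partition
$V=V'\sqcup E\sqcup L\sqcup M$ (parts may be empty), commuting elements
$\alpha,\beta\in\VB(V')$, an element $F\in\VB(M_1\cup L_2)$, and the following
data.
\begin{itemize}
\item[(a)] A partition of $E$ into ordered lists, the \emph{columns}. Each
column has a direction, right or left, and is cut into consecutive non-empty
sublists, its \emph{cables}. Each cable has a sign $\varepsilon=\pm1$.
\item[(b)] A permutation $Q\mapsto Q^+$ of the columns that preserves the
direction and the sequence of sizes and signs of the cables.
\item[(c)] For each column $Q$, a possibly empty list $N_Q$ of points of
$M_1\cup L_2$, no point being used twice. Each of these points has an odd
integer \emph{height}.
\item[(d)] For the $j$-th cable of $Q$, of size $e$, two braids
$p_{Q,j},q_{Q,j}\in B_e$, subject to $p_{Q,j}\,q_{Q,j}=q_{Q^+,j}\,p_{Q^+,j}$.
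\end{itemize}
Join consecutive terms of the list $Q_1N_QQ^+_2$ by arrows in the direction of
$Q$. These arrows generate the braid group of a plane with the terms of the
list as punctures, from left to right. Slide the punctures vertically, putting
the two $j$-th cables at height $2j$ and the points of $N_Q$ at their heights.
A thin horizontal disc around the two $j$-th cables has braid group $B_{2e}$.
In it take
\[
y_{Q,j}=c_e^{\,\varepsilon}\,(p_{Q,j}\times q_{Q,j}),
\]
where $c_e$ is the positive crossing of two bundles of $e$ parallel strands.
Braids are composed as maps. We call
\begin{equation}\label{std}
y=\alpha_1\beta_2P_{V'}\cdot F\Big(\prod_{Q,j}y_{Q,j}\Big)F^{-1}
\end{equation}
a \emph{standard} element.

\begin{thm}\label{YB}
The Yang--Baxter elements of $\VB(V_1\cup V_2)$ are exactly the elements
$(g_1g_2)\,y\,(g_1g_2)^{-1}$ with $g\in\VB(V)$ and $y$ standard.
\end{thm}

Let $\nu_6$ be the outer automorphism of $\SSS_6$ used in \cite{BP}. It sends
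$\tau_1$ to $(12)(34)(56)$ and $\tau_3$ to $(13)(24)(56)$. The
\emph{exceptional} homomorphisms are $\rho\circ\pi_K$ and $\rho\circ\pi_P$,
where $\rho$ is $\nu_6|_{\SSS_5}$, or $\nu_6$, or the action
$\SSS_6\to\SSS_{10}$ on the partitions into two triples. They exist only for
$n=5,6$.

\begin{thm}\label{main}
Let $n\ge5$ and $m<\binom n2$. Every homomorphism $\VB_n\to\VB_m$ is conjugate
to a transvection of a direct sum of a trivial homomorphism, a homomorphism
$\psi_y$ with $y$ standard, and exceptional homomorphisms. Any of these
summands may be absent.
\end{thm}

Applying $\pi_K$ gives the homomorphisms $\VB_n\to\SSS_m$ in the same range:
one takes $y=\alpha_1\beta_2P_{V'}$ with $\alpha,\beta$ commuting permutations.

The statement is false for every $m\ge\binom n2$. Indeed, compose $\pi_K$ with
the action of $\SSS_n$ on unordered pairs. Then $\AAA_n$ has an orbit of size
$\binom n2$, which never happens in the theorem. Moreover, $\VB_2=\Z*\Z/2\Z$ is
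a retract of the subgroup of $\VB_n$ that preserves $\{1,2\}$ under $\pi_P$. So
\emph{every} homomorphism $\Z*\Z/2\Z\to\VB_k$ induces a homomorphism
$\VB_n\to\VB_{k\binom n2}$, in which it appears on one block.

\begin{corl}
Let $n\ge7$ and $m<2n$. A non-Abelian homomorphism $\VB_n\to\VB_m$ is conjugate
to the direct sum of one of
$\pi_K,\pi_P,\id,\zeta_1,\zeta_2,\zeta_1\zeta_2:\VB_n\to\VB_n$ and an Abelian
homomorphism $\VB_n\to\VB_{m-n}$.
\end{corl}

\begin{proof}
Here $|V|=1$, so the standard elements are $1$, $\tau_1$, $\delta_{1,2}^{\pm1}$
and $\delta_{2,1}^{\pm1}$. By Lemma \ref{cent}, the centralizer of $\SSS_n$ in
$\VB_m$ is $\VB(\{n+1,\dots,m\})$.
\end{proof}

Since $\VB_2=\Z*\Z/2\Z$, Theorem \ref{finite} settles the case $n=2$. Put
$c=\tau_1\tau_2$.

\begin{thm}\label{small}
Let $n\in\{3,4\}$ and $m\le n$. Up to conjugation, the homomorphisms
$\psi:\VB_n\to\VB_m$ are the following.
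\begin{itemize}
\item[(1)] $n=4$ and $\psi$ is Abelian, or $n=3$ and $\psi$ factors through the
map $\VB_3\to\VB_2$, $\sigma_i\mapsto\sigma_1$, $\tau_i\mapsto\tau_1$.
\item[(2)] $n=m=3$, $\psi|_{\SSS_3}=\id$, and $\psi(\sigma_1)$ is $1$, or some
$\delta_{i,j}^{\pm1}$, or $c^{\pm1}u$ with $u\in\VB_3$ and $u^2=1$.
\item[(3)] $n=m=4$, $\psi|_{\SSS_4}=\id$, and
$\psi(\sigma_1)\in\{1,\tau_1,\tau_3,\delta_{1,2}^{\pm1},\delta_{2,1}^{\pm1}\}$.
\item[(4)] $n=4$, $m\ge3$, $\psi(\tau_1)=\psi(\tau_3)=\tau_1$,
$\psi(\tau_2)=\tau_2$, and $\psi(\sigma_1)$ is $1$, $\tau_1$, or (if $m=4$)
$\tau_3$.
\end{itemize}
\end{thm}

\begin{corl}
The groups $\VB_3$ and $\VB_4$ are Hopfian and co-Hopfian, and
$\Out(\VB_3)\cong\SSS_3\times\Z/2\Z$ and $\Out(\VB_4)\cong(\Z/2\Z)^2$.
\end{corl}

\begin{proof}
The maps with $\psi(\sigma_1)=\delta_{i,j}^{\pm1}$ in (2) and (3) form groups of
automorphisms isomorphic to $\SSS_3\times\Z/2\Z$ and $(\Z/2\Z)^2$. These inject
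in $\Out(\VB_n)$, since $\SSS_n$ has trivial centralizer by Lemma \ref{cent}.

No other listed endomorphism is injective or surjective. This is clear if the
image is finite or Abelian. If $\psi(\sigma_1)=c^{\pm1}u$, then $\psi$ kills
$(\sigma_1\sigma_2)^3$ and its image is generated by torsion. Finally, under a
surjection $\VB_2\to\VB_3$ the preimage of $\ker\pi_P$ would be free of rank
$4$, whereas $\ker\pi_P$ has abelianization $\Z^6$ \cite{Ba}.
\end{proof}

\section{Preliminaries}\label{s3}

Write $K=K(\Omega)$, let $\SS$ be the set of arrows, and let $K[X]$ be the
subgroup generated by $X\subset\SS$. Two distinct arrows \emph{conflict} if they
have the same tail, or the same head, or are opposite. These are the pairs of
generators with no relation. A \emph{clique} is a set of arrows without
conflicts. We view sets of arrows as graphs, and write $X^\perp$ for the set of
arrows having no vertex in common with $X$. We use three known facts.

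\begin{thm}\label{known}
\begin{itemize}
\item[(1)] {\rm\cite{vdL}} $K[X]$ is the Artin group on $X$, and
$K[X]\cap K[Y]=K[X\cap Y]$.
\item[(2)] {\rm\cite[Proposition 4.5]{GP}} If finitely many cosets
$\kappa_iK[X_i]$ meet pairwise, then they have a common element.
\item[(3)] {\rm\cite{GP,CMW}} For finite $\Omega$, the cosets $\kappa K[X]$ with
$X$ a clique are the vertices of a CAT(0) cube complex, whose cubes are the
intervals for inclusion.
\end{itemize}
\end{thm}

Item (2) is the statement that the Artin complex is flag. Applied to $K[X]$,
$K[Y]$ and $\kappa K[Z]$, it gives
\begin{equation}\label{helly}
K[X]\cap K[Y]K[Z]=K[X\cap Y]\,K[X\cap Z].
\end{equation}
By (1), each $\kappa\in K$ has a \emph{support}, the least $X$ with
$\kappa\in K[X]$. We say that $\kappa$ \emph{involves} $A$ if $A$ meets
$\supp\kappa$.

\subsection*{Trees}
Let $(A_j)$ be disjoint sets of arrows such that arrows from different sets
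always conflict. Put $\SS_0=\SS\setminus\bigcup A_j$. Then $K$ is the amalgam of
the groups $K[\SS_0\cup A_j]$ over $K[\SS_0]$. Its Bass--Serre tree \cite{Se}
has \emph{central} vertices $\kappa K[\SS_0]$ and vertices
$\kappa K[\SS_0\cup A_j]$ \emph{of type $j$}. Let $o=K[\SS_0]$. A permutation of
$\Omega$ that permutes the $A_j$ acts on the tree and fixes $o$. Let $T[X]$ be
the convex hull of $K[X]o$. We have the following.
\begin{itemize}
\item[(T1)] The central vertices of $T[X]$ are those of $K[X]o$. A central
vertex of $T[X]\cap T[Y]$ lies in $T[X\cap Y]$.
\item[(T2)] Type $j$ occurs on $[o,\kappa o]$ if and only if $\kappa$ involves
$A_j$.
\item[(T3)] Consider two sets $A,A'$. Let $\kappa=\kappa_1\cdots\kappa_r$, where
no factor involves both sets, and the factors that involve one of them do so
alternately. Then the set involved first depends only on $\kappa$.
\end{itemize}
The first part of (T1) holds because $o$ and $\delta o$ are at distance at most
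$2$ for each generator $\delta$. The second part is Theorem \ref{known}(2).
Properties (T2) and (T3) follow from the normal form in an amalgam.

\begin{lem}\label{cent}
Let $H\subset\SSS(\Omega)$ be a subgroup, and let $x=\kappa w$ commute with $H$,
where $\kappa\in K$ and $w\in\SSS(\Omega)$. If $(u,v)\in\supp\kappa$, then $u$
and $v$ have the same stabilizer in $H$, and no element of $H$ exchanges them.
Hence, if $\Omega=\bigsqcup\Omega_i$ and points in different parts have
different stabilizers, then $x\in\prod\VB(\Omega_i)$.
\end{lem}

\begin{proof}
Both $\kappa$ and $w$ commute with $H$. If $h\in H$ fixes $u$, it acts on the
tree of the sets $\{(u,v')\}$, $v'\ne u$, and fixes $[o,\kappa o]$ pointwise. By
(T2) it fixes $v$. The same argument applies to the arrows with head $v$, and to
the pair $(u,v),(v,u)$. Finally, $u$ and $w(u)$ have the same stabilizer.
\end{proof}

\begin{lem}\label{fix}
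Consider automorphisms of a tree without inversions.
\begin{itemize}
\item[(1)] Two elliptic automorphisms that commute or satisfy the braid
relation have a common fixed vertex.
\item[(2)] Let $(y_i)_{i\in\Z}$ satisfy the relations of the braid generators,
all but finitely many of them fixing a vertex $o$. Then, for some $i$, the
fixed vertex of $y_i$ nearest to $o$ is fixed by every $y_j$.
\end{itemize}
\end{lem}

\begin{proof}
The commuting case of (1) is standard. If $aba=bab$ and the fixed sets are
disjoint, then $(ab)^3$ is hyperbolic and commutes with $a$ and $b$. Both then
fix its axis, a contradiction. In (2) the $y_i$ are conjugate, hence elliptic.
Let $v_i$ be the fixed vertex of $y_i$ nearest to $o$, and choose $i$ with
$d(o,v_i)$ maximal. If $y_i$ and $y_j$ both fix $v$, then $v_i\in[v_j,v]$, so
$y_j$ fixes $v_i$.
\end{proof}

\subsection*{Surfaces}
A component $C$ of a finite clique is a directed path or a directed cycle, say
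with $k$ vertices. For a path, $K[C]$ is the braid group of a horizontal strip
$D_C$ punctured at the vertices. For a cycle, let $D_C$ be a sphere with two
marked poles, punctured at the vertices, which lie on the equator. Then
$K[C]\rtimes\Z/k\Z$ is the group of orientation preserving mapping classes
fixing each pole, with $\Z/k\Z$ acting by rotations \cite{CC}. In both cases the
arrows are half twists. We refer to \cite{FM} for standard facts on mapping
classes, and always put curves and arcs in minimal position.

A \emph{cut} is an isotopy class of essential simple arcs from top to bottom,
or from pole to pole. A cut counts as disjoint from itself. Let $\gamma_t$ be
the standard cut crossing the arrow $t$. Its stabilizer in the mapping class
group is $K[C\setminus t]$. Every family of disjoint cuts is carried to standard
ones by an element of $K[C]$. So cuts correspond to cosets
$\kappa K[C\setminus t]$, and two cuts are disjoint if and only if the cosets
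meet. If a family of disjoint cuts is also disjoint from all $\gamma_r$ with
$r\notin Y$, it is made standard by an element of $K[Y]$.

\begin{lem}\label{rot}
Let $C=\{(1,2),(2,3),(3,1)\}$ and let $C'$ be the opposite cycle. The
centralizer of $c$ in $K[C]\rtimes\langle c\rangle$ is $\langle c\rangle$. In
the tree of $(C,C')$ for $\Omega=\{1,2,3\}$, the element $c$ fixes only $o$ and
its two neighbours. In particular it fixes no non-trivial element of $K$.
\end{lem}

\begin{proof}
By Birman--Hilden theory, the centralizer modulo $\langle c\rangle$ embeds in
the pure mapping class group of $D_C/\langle c\rangle$. This is a sphere with
three marked points, so that group is trivial. Hence $c$ fixes only one edge at
each neighbour of $o$.
\end{proof}

The next two lemmas are the key to Theorem \ref{YB}.

\begin{lem}\label{cut}
Let $I$ be a finite clique, $s\in I$ and $f\in K[I]$. Let $X,Z\subset\SS$ with
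$X$ finite. Assume that every element of $K[X\cap I]\,f\,K[I\setminus s]$ has
support $I$. If
\[
u\in K[X]\cap fK[\SS\setminus s]K[Z],
\]
then $I\subset Z$ and $u\in K[X\cap I^\perp]K[Z]$.
\end{lem}

\begin{proof}
We use induction on $|X|$. The assumption on $f$ persists when $X$ shrinks.
Given a conflict $t,t'$, we use the tree of $(\{t\},\{t'\})$. There the subtrees
$uT[Z]$ and $fT[\SS\setminus s]$ meet.

Suppose that $t\in X\setminus I$ conflicts with $t'\in I\setminus X$. Then
$o\in[uo,fo]$, so $o$ lies in one of the two subtrees. If
$o\in fT[\SS\setminus s]$, then \eqref{helly} gives
$f\in K[I\setminus t']K[I\setminus s]$, against the assumption. So $o\in uT[Z]$.
Then $u\in K[X\setminus t]K[Z]$ by \eqref{helly}, and induction applies.

Suppose that $t,t'\in X$ conflict. We may multiply $u$ on the left by
$K[X\cap I^\perp]$ and on the right by $K[X\cap Z]$. Do so to minimize the
length of $[o,uo]$, and let $o=o_0,\dots,o_l$ be its central vertices. If
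$l\le1$, then $u$ misses $t$ or $t'$ and induction applies. Let $l\ge2$. By (T1)
and minimality, $o_{l-1}\notin uT[Z]$. As $I$ is a clique, $d(o,fo)\le2$. So
every path from $fo$ to $uT[Z]$ contains $o_1$, and
$o_1\in fT[\SS\setminus s]$. Now $o_1=u'o$ with $u'$ in $K[X\setminus t]$ or
$K[X\setminus t']$. Induction, applied to $u'$ with $\SS\setminus\{t,t'\}$ in
place of $Z$, gives $o_1\in K[X\cap I^\perp]o$. This contradicts minimality.

There remains the case where $X\cup I$ is a clique. The assumption forces $I$ to
be connected. By \eqref{helly} we may work in $K[X\cup I]$, and then in its
direct factor corresponding to the component $C\supset I$. So assume
$X\cup I=C$ and $Z\subset C$. Let $D_I\subset D_C$ be the subsurface carrying
$I$, and put
\[
\WW=\{f\gamma_s\}\cup\{\gamma_r\mid r\in I\setminus X\}.
\]
The cuts $u\gamma_t$ with $t\in C\setminus Z$ are disjoint from each other and
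from all members of $\WW$.

No essential cut of $D_I$ is disjoint from all members of $\WW$. Indeed, such a
cut would be $g\gamma_t$ with $g\in K[X\cap I]$ and $t\in I$. Its disjointness
from $f\gamma_s$ and \eqref{helly} would give
$g^{-1}f\in K[I\setminus t]K[I\setminus s]$. If $I=C$, we conclude that $Z=C$.

Otherwise $D_I$ is a rectangle. The regions of $D_I\setminus\bigcup\WW$ along its
two vertical sides contain no puncture, since we could cut off such a puncture
by a cut disjoint from $\WW$. Hence each $u\gamma_t$, $t\in C\setminus Z$, can be
isotoped off $D_I$. These cuts are therefore made standard by an element $h$ of
$K[C\cap I^\perp]\subset K[X\cap I^\perp]$. Thus $u\gamma_t=h\gamma_t$ for all
$t\in C\setminus Z$. This gives $u\in hK[Z]$, and also $t\notin I$ for these $t$.
\end{proof}

\begin{lem}\label{ribbon}
Let $X,X',Y\subset\SS$ with $X,X'$ finite, and let $U$ be a subgroup of $K[X]$.
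Assume that
\begin{itemize}
\item[(a)] no component of $X$ is contained in $X'$;
\item[(b)] $g^{-1}Ug\not\subset K[X\setminus t]$ for all $g\in K[X\cap X']$ and
$t\in X$.
\end{itemize}
If $f\in K[X']$ and $f^{-1}Uf\subset K[Y]$, then $f\in K[X'\cap X^\perp]K[Y]$.
\end{lem}

\begin{proof}
The conclusion implies $U\subset K[Y]$, hence $X\subset Y$ by (b). So we may
\emph{modify} $(U,f)$ into $(g^{-1}Ug,\,h\,g^{-1}fh')$, with $g\in K[X\cap X']$,
$h\in K[X'\cap X^\perp]$ and $h'\in K[X'\cap Y]$. We use induction on $|X'|$.

Suppose that $t,t'\in X'$ conflict. In their tree, modify so that $[o,fo]$ is as
short as possible, and let $o=o_0,\dots,o_l$ be its central vertices. If
$l\le1$, induction applies. Let $l\ge2$. By (T1) and minimality,
$o_1\notin T[X]$ and $o_{l-1}\notin fT[Y]$. So $o_1$ lies on the bridge between
these two $U$-invariant subtrees, and $U$ fixes it. Write $o_1=f'o$, with $f'$
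in $K[X'\setminus t]$ or $K[X'\setminus t']$. Induction, applied to $f'$ with
$\SS\setminus\{t,t'\}$ in place of $Y$, gives $o_1\in K[X'\cap X^\perp]o$. This
contradicts minimality.

Suppose that $X'$ is a clique. By Theorem \ref{known}(2), it suffices to show
that $fK[\SS\setminus s]$ meets $K[X'\cap X^\perp]$ for each
$s\in X'\setminus Y$. So let $Y=\SS\setminus s$, and modify so that $I=\supp f$
is minimal. We may assume $f\ne1$, so that $s\in I$. Lemma \ref{cut} with $Z=I$
applies to each $u\in U$ and gives $U\subset K[I\cup I^\perp]$. By (b),
$X\subset I\cup I^\perp$. By (a), $X\subset I^\perp$. Hence
$f\in K[X'\cap X^\perp]$.
\end{proof}

\section{From finite groups to virtual braid groups}\label{s4}

\begin{proof}[Proof of Theorem \ref{finite}]
The group $\VB_m$ acts on the cube complex of Theorem \ref{known}(3) by
$(\kappa w)\cdot\kappa'K[X]=\kappa\,w(\kappa')K[wX]$, preserving inclusion. A
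finite subgroup $G$ fixes a point, hence preserves a cube, hence fixes the least
vertex of that cube. After conjugation, $G\subset K[X]\rtimes{\rm Stab}(X)$ for
some clique $X$.

Let $G$ act on the set $K[X]$ by $(\kappa w)\cdot\kappa'=\kappa\,w(\kappa')$. A
fixed point conjugates $G$ into $\SSS_m$. This action permutes the factors of
$K[X]=\prod_CK[C]$, where $C$ runs over the components of $X$. So it suffices to
find a fixed point in $K[C]$ for the stabilizer $G_C$ of each $C$. We then
transport one such point along each orbit of components.

If $C$ is a path, $G_C$ acts through a finite subgroup of the braid group
$K[C]$, hence trivially. If $C$ is a cycle, $G_C$ acts through a finite subgroup
of $K[C]\rtimes\Z/k\Z$, and the set $K[C]$ is the set of cosets of $\Z/k\Z$. By
Nielsen realization, this subgroup is realized by rotations of the sphere about
the poles, permuting the $k$ punctures freely. It is therefore conjugate into
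$\Z/k\Z$, so it fixes a coset.

For the last assertion, apply $\pi_K$ to a conjugating element.
\end{proof}

\section{Yang--Baxter elements}\label{s5}

We work in $\Omega=\Z\times V$. If a set of points is invariant under $\pi_P$,
we may delete the corresponding strands. This is a homomorphism on the subgroup
preserving that set, as one sees from diagrams or from the presentation of
$\ker\pi_P$ in \cite{Ba}.

\begin{lem}\label{perm}
Let $y$ be a Yang--Baxter element.
\begin{itemize}
\item[(1)] If $y$ is a permutation, there is $E\subset V$ such that $y$
exchanges $E_1$ and $E_2$ and fixes all other points.
\item[(2)] If $\pi_P(y)=1$, then $y=1$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $A_1\cup B_2$ be the set of points moved by $y$. Since $y_1y_2$
conjugates $y_1$ to $y_2$, it maps $A_1\cup B_2$ onto $A_2\cup B_3$. Hence
$y(A_1)=A_2$. Using $y_2y_1$ we get $y(B_2)=B_1$. So $A=B$.

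(2) Let $\eta$ be obtained from $y$ by deleting $V_2$. Deleting $V_2\cup V_3$ in
the braid relation gives $\eta^2=\eta$. Deleting only $V_3$ then gives $y^2=y$.
\end{proof}

\begin{lem}\label{split}
After conjugation by some $g_1g_2$, a Yang--Baxter element has the form
$\alpha_1\beta_2P_{V'}\cdot y''$. Here $V=V'\sqcup V''$, the elements
$\alpha,\beta\in\VB(V')$ commute, and $y''\in K(V''_1\cup V''_2)$ is a
Yang--Baxter element.
\end{lem}

\begin{proof}
Write $y=\kappa w$ with $w=\pi_K(y)$. By Lemma \ref{perm}, $w$ exchanges $V'_1$
and $V'_2$ for some $V'\subset V$, and fixes all other points. Fix
$a\in V''=V\setminus V'$, and let $A_j$ be the set of arrows from $a_2$ to
$V'_j$. Each $y_i$ acts on the tree of $(A_j)_{j\in\Z}$, exchanging the types
$i$ and $i+1$, and fixes $o$ if $i\ne1,2$. By Lemma \ref{fix} the $y_i$ have a
common fixed vertex $v$, which must be central.

The segment $[o,v]$ is fixed by all $y_i$ with $i\ne1,2$, so only type $2$ occurs
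on it. As $y_1$ and $y_2$ move this type, $v$ lies on $[o,\kappa_1o]$ and on
$[o,\kappa_2o]$. By (T1), $v=g_2o$ with
$g_2\in K[\supp\kappa_1\cap\supp\kappa_2]\subset K(V_2)$. Replace $y$ by
$(g_1g_2)^{-1}y(g_1g_2)$. All $y_i$ now fix $o$, so the new $\kappa$ involves no
arrow from a copy of $a$ to a copy of $V'$.

Repeat this for each $a$ and for both directions of arrows. A family of arrows
already removed does not reappear: it is invariant under $w$ and under
translation, and $g_2$ does not involve it. In the end $y=y'y''$, a product of
Yang--Baxter elements on $V'$ and on $V''$, with $y''\in K$.

It remains to treat the case $V=V'$. The braid relation reads
\[
\kappa_1\cdot w_1(\kappa_2)\cdot w_1w_2(\kappa_1)
=\kappa_2\cdot w_2(\kappa_1)\cdot w_2w_1(\kappa_2).
\]
The factors on the left live on $V_1\cup V_2$, $V_1\cup V_3$ and $V_2\cup V_3$.
Those on the right live on the same sets in reverse order. Suppose that $\kappa$
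involves an arrow from $a_1$ to $V_2$. Let $A$ and $A'$ be the sets of arrows
from $a_1$ to $V_2$ and to $V_3$. The left side involves $A$ first and the right
side involves $A'$ first, contradicting (T3). Arrows from $V_2$ to $V_1$ are
excluded in the same way. So $y=\alpha_1\beta_2P_V$, and the braid relation
becomes $\alpha\beta=\beta\alpha$.
\end{proof}

Now let $y\in K$ be a Yang--Baxter element. Put $X_i=\supp y_i$, and let $E$ be
given by Lemma \ref{perm}(1) for $\pi_P(y)$. By Lemma \ref{perm}(2), deleting
the strands of $E$ turns $y$ into $1$. On the other hand, deleting the strands
outside a component of $X_i$ leaves a non-trivial factor of $y_i$. Therefore
\begin{equation}\label{meets}
\text{each component of $X_i$ meets both $E_i$ and $E_{i+1}$.}
\end{equation}

\begin{lem}\label{clique}
Suppose that no conjugate of $y$ by an element $g_1g_2$, $g\in K(V)$, has
smaller support. Let $Z=X_1\cap(X_0\cup X_2)^\perp$. Then there is $F\in K[Z]$
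such that $y'=F^{-1}yF$ is a Yang--Baxter element and $\bigcup_i\supp y'_i$ is a
clique.
\end{lem}

\begin{proof}
For $F\in K[Z]$, the translate $F_i$ commutes with $y_j$ and $F_j$ when
$j\ne i$. So $y'$ is always a Yang--Baxter element. Choose $F$ so that its
support is minimal, and put $X'_i=\supp y'_i\subset X_i$. Note that
$X'_1\setminus Z=X_1\setminus Z$. Hence an arrow of $X_1'$ outside $Z$ still has
a vertex in common with $X'_0\cup X'_2$, that is,
\begin{equation}\label{inZ}
X'_1\cap(X'_0\cup X'_2)^\perp\subset Z .
\end{equation}

We check the hypotheses of Lemma \ref{ribbon} for $U=\langle y'_0,y'_2\rangle$,
$X=X'_0\cup X'_2$ and $X'=X'_1$. Condition (a) follows from \eqref{meets}. If
(b) fails, then, up to symmetry, $g_2^{-1}y'_2g_2$ misses some $t\in X'_2$, where
$g_2\in K[X'_1\cap X'_2]$. Necessarily $t\in\supp g_2$. The elements $F_2$ and
$g_3$ lie in $K[X_2\setminus t]$, and $F_2$ commutes with $g_2$. So
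$(g_2g_3)^{-1}y_2(g_2g_3)\in K[X_2\setminus t]$, against the assumption.

Suppose that $t,t'\in\bigcup X'_i$ conflict. Apply Lemma \ref{fix}(2) in their
tree. After translation, the common fixed vertex $v$ is the fixed vertex of
$y'_1$ nearest to $o$. We have $d(o,v)\ge2$, as otherwise all $y'_i$ would miss
$t$ or all would miss $t'$. Hence $t,t'\in X'_1$.

Since $v\in[o,y'_1o]$, it is a coset $fK[Y]$ with $f\in K[X'_1]$, where $Y$ omits
$t$ or $t'$. As $U$ fixes $v$, Lemma \ref{ribbon} and \eqref{inZ} allow us to
take $f\in K[Z\cap X_1']$. Then $f^{-1}y'f\in K[X'_1\cap Y]$ has smaller support
than $y'$, a contradiction.
\end{proof}

\begin{lem}\label{classical}
Suppose that $X=\bigcup_iX_i$ is a clique. Then there are data {\rm(a)--(d)}, a
braid $F$ on the points of the lists $N_Q$, and $g\in K(V)$ with
$g_2\in K[X_1\cap X_2]$, such that
\[
y=(g_1g_2)F\Big(\prod y_{Q,j}\Big)F^{-1}(g_1g_2)^{-1}.
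\]
The paths $Q_1N_QQ_2^+$ and their translates cover exactly $X$.
\end{lem}

\begin{proof}
\emph{Step 1: strips.} Let $C$ be a component of $X$. By \eqref{meets}, it
contains points $a^i\in E_i$, $i\in\Z$, with $a^{i+1}=\pi_P(y_i)(a^i)$. Let
$I_i$ be the component of $X_i$ containing $a^i$ and $a^{i+1}$. The intervals
$I_i$ and $I_k$ have a common vertex exactly when $|i-k|\le1$. So $C$ is a
bi-infinite path, covered by the $I_i$ in order. We draw it with $i$ increasing
to the right.

Any other component of $X_i$ in $C$ would meet $I_{i-1}$ and $I_{i+1}$ by
\eqref{meets}, hence also $I_i$. Thus $X_i\cap C=I_i$. Put
$J_i=I_{i-1}\cap I_i$. Its vertices lie in $V_i$ and include the points of $E_i$
on $C$. Until the end of Step 5, $y_i$ denotes its factor in $K[C]$, a braid in
the strip $D_C$.

\emph{Step 2: chains of discs.} Every braid lies in a least parabolic subgroup
\cite{CGGW}. That is, $y_i$ is supported on a least union $\Sigma_i$ of disjoint
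discs, each with at least two punctures. We have $\Sigma_i\subset D_{I_i}$, and
$y_iy_{i+1}$ maps $\Sigma_i$ to $\Sigma_{i+1}$. A puncture outside
$\bigcup E_k$ is fixed by all $y_k$. So it lies in all the $\Sigma_i$ or in none,
hence in none.

Each disc of $\Sigma_i$ is preserved by $y_i$, which exchanges its punctures in
$V_i$ with its punctures in $V_{i+1}$. Its image under $y_iy_{i+1}$ therefore has
the same punctures in $V_{i+1}$. So the discs form chains
$(\Delta^j_i)_{i\in\Z}$, $1\le j\le r$, where $\Delta^j_i$ has puncture set
$E^j_i\cup E^j_{i+1}$ with $E^j_i\subset E_i$. The set $E^j=\bigcup_iE^j_i$ is
invariant.

\emph{Step 3: one chain.} Fix $j$ and forget the punctures outside $E^j$. Then
$\Delta^j_i$ becomes the round disc around $E^j_i\cup E^j_{i+1}$, and its braid
group is unchanged. Let $G_i$ be the free group on the standard loops around the
points of $E^j_i$, and let $d_i\in G_i$ be the loop around all of $E^j_i$. From
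$y_2\Delta^j_1=y_1^{-1}\Delta^j_2$ we see that
\[
d_1\,y_2(d_2)\quad\text{and}\quad y_1^{-1}(d_2)\,d_3
\]
are conjugate in $G_1*G_2*G_3$. Here $y_2(d_2)\in G_2*G_3$ and
$y_1^{-1}(d_2)\in G_1*G_2$. Comparing cyclically reduced forms gives
$y_2(d_2)=\mu d_3\mu'$ with $\mu,\mu'\in G_2$. As $y_2(d_2)$ lies in the normal
closure of $G_3$, we get $\mu\mu'=1$.

The same argument applies to the $y_i^{-1}$ and to all indices. So $y_i$
exchanges the round curves around $E^j_i$ and $E^j_{i+1}$. Hence
$y_i=c_e^{\varepsilon_i}(p_i\times q_i)$ on $\Delta^j_i$, with $e=|E^j_i|$ and
$\varepsilon_i$ odd. Collapse each bundle to one strand. The braid relation
between $\sigma_1^{\varepsilon_i}$ and $\sigma_2^{\varepsilon_{i+1}}$ then forces
$\varepsilon_i=\varepsilon_{i+1}=\pm1$, as one sees in ${\rm SL}_2(\Z)$.
Following the middle bundle, what remains of the braid relation is
$p_iq_i=q_{i+1}p_{i+1}$.

\emph{Step 4: the chains are disjoint.} We restore all punctures. No disc of
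$\Sigma_1$ contains, or is contained in, a disc of $\Sigma_2$. So in each
component of $\Sigma_1\cup\Sigma_2$ the boundary curves form a connected graph.
Fill in the holes of the components, and let $D$ be an outermost resulting disc.
Its graph contains $\partial\Delta^j_1\cup\partial\Delta^j_2$ for some $j$.

The braid $z=(y_1y_2)^3$ commutes with $y_1$ and $y_2$, so it preserves
$\Sigma_1$ and $\Sigma_2$. By the Alexander method, some power $z^k$, $k>0$, is
pure and restricts on $D$ to the $l$-th power of the boundary twist, times braids
supported in the faces of the graph. Thus punctures in different faces have
linking number $l$ in $z^k$. By Step 3, a point of $E^j_1$ and a point of $E^j_2$
have linking number $\pm k$. So $l\ne0$.

Let $O$ be the set of punctures of $D$ outside $E^j$. No face contains both a
point of $O$ and a point of $E^j$. The total linking number between $O$ and
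$E^j\cap D$ is a homomorphism on $\langle y_1,y_2\rangle$. It vanishes on $y_1$
and $y_2$, because no disc of $\Sigma_1$ or $\Sigma_2$ meets both sets. On $z^k$
it equals $l\,|O|\,|E^j\cap D|$. So $O$ is empty.

Consequently discs of different chains are disjoint, and forgetting the punctures
outside $E^j$ does not affect $D$. By Step 3,
$\mathcal E^j_i=\Delta^j_{i-1}\cap\Delta^j_i$ is a disc with puncture set
$E^j_i$. The sets $\ell^j=\bigcup_i\Delta^j_i$ are disjoint bands running along
the whole strip. Each consists of the discs $\mathcal E^j_i$ joined by rectangles
without punctures. Number the bands from bottom to top.

\emph{Step 5: straightening.} The left side of $D_{J_i}$ misses $\Sigma_k$ for
$k\ne i-1$. So it meets each $\ell^j$ only before $\mathcal E^j_i$. Likewise the
right side meets $\ell^j$ only after $\mathcal E^j_i$. Hence, in the region
between $\ell^j$ and $\ell^{j+1}$, we can join $\mathcal E^j_i$ to
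$\mathcal E^{j+1}_i$ by an arc missing both sides. In the same way we join
$\mathcal E^1_i$ to the bottom and $\mathcal E^r_i$ to the top.

A neighbourhood of these arcs and discs is a vertical rectangle
$R_i\subset D_{J_i}$, which each band crosses once. A braid in $K[J_i]$ makes
$R_i$ standard, with punctures listed as $E^1_i,\dots,E^r_i$ and with
$\mathcal E^j_i$ horizontal at height $2j$. These punctures form a column. Between
$R_i$ and $R_{i+1}$ lies a rectangle crossed by $r$ disjoint bands without
punctures. A braid of this rectangle makes the bands horizontal and puts the
punctures at odd heights. These punctures form a list $N_Q$.

Make these choices for $i=1$ in every component $C$, and transport them by
translation. The braids of the first kind give $g$, and those of the second kind
give $F$. The permutation $Q\mapsto Q^+$ passes from a column to the next one on
its path. Step 3 gives the signs and the braids in (d).
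\end{proof}

\begin{proof}[Proof of Theorem \ref{YB}]
First let $y$ be standard. The translates of the paths $Q_1N_QQ^+_2$ join up into
disjoint bi-infinite paths. Along each horizontal line, the braid relation
reduces to the condition in (d), as in Step 3. The translates of $F$ commute with
each other, and $F_i$ commutes with the $k$-th translate of $\prod y_{Q,j}$ for
$k\ne i$. So $y$ is a Yang--Baxter element, and so are its conjugates by the
elements $g_1g_2$.

Conversely, by Lemma \ref{split} we may assume that $y\in K$, with support
minimal under conjugation by the elements $g_1g_2$. Apply Lemma \ref{clique}, and
then Lemma \ref{classical} to $y'$. The element $F\in K[Z]$ of the first lemma
commutes with the element $g_1g_2$ of the second. So the two elements called $F$
can be multiplied into one.

This product lives on the set $N$ formed by the vertices of $Z$ and the points of
the lists $N_Q$. The set $N$ avoids the columns and is disjoint from its
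translates. Indeed, the lists and their translates are disjoint segments of
paths, and the vertices of $Z$ are not vertices of $X_0\cup X_2$. Let
$M=\{v\mid v_1\in N\}$, and let $L$ consist of the remaining points outside the
columns. Then $N\subset M_1\cup L_2$, and we obtain \eqref{std}.
\end{proof}

\section{From virtual braid groups to virtual braid groups}\label{s6}

Let $n\ge5$, and let $\psi:\VB_n\to\VB(\Omega)$ be a homomorphism. By Theorem
\ref{finite} we may assume that $\psi(\SSS_n)\subset\SSS(\Omega)$. Put
\[
x=\psi(\sigma_1)=\kappa w,\qquad x'=\psi(\sigma_3)=\kappa'w',\qquad
H=\SSS(\{3,\dots,n\}).
\]
Then $x$ commutes with $\psi(H)$. It also commutes with $x'$, so
\begin{equation}\label{comm}
ww'=w'w,\qquad \kappa\,w(\kappa')=\kappa'\,w'(\kappa).
\end{equation}

\begin{lem}\label{local}
Suppose that $\Omega=V_1\sqcup\dots\sqcup V_n\sqcup R$ and
$\psi(\tau_i)=(P_V)_i\,\epsilon$. Here $\epsilon=e_1\cdots e_ne'$, where
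$e\in\SSS(V)$ and $e'\in\SSS(R)$ have square $1$, and $e=1$ if $n=5$. Then $\psi$
is a transvection of the direct sum of some $\psi_y$ and the trivial homomorphism
on $R$.
\end{lem}

\begin{proof}
The stabilizer in $H$ of a point of $V_1\cup V_2\cup R$ is transitive on
$\{3,\dots,n\}$. For $i\ge3$, the stabilizer of a point of $V_i$ fixes $i$ and no
other point of $\{3,\dots,n\}$. Apply Lemma \ref{cent}, and use that the even
elements of $H$ permute $V_3,\dots,V_n$ transitively. We get
\[
x=\tilde y\,z_3\cdots z_n,\qquad \tilde y\in\VB(V_1\cup V_2\cup R),\quad
z\in\VB(V).
\]
So $x$ commutes with $(P_V)_3$, hence with $\epsilon$. The element $x'$ is
obtained from $x$ by exchanging $V_1$ with $V_3$ and $V_2$ with $V_4$.

Let $r\in R$. If $w(r)\in V_1\cup V_2$, then $w'w(r)\in V_1\cup V_2$ and
$ww'(r)\in V_3\cup V_4$, against \eqref{comm}. So $w$ and $w'$ preserve $R$,
$V_1\cup V_2$ and $V_3\cup V_4$. Let $A$ and $A'$ be the sets of arrows from $r$
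to $V_1\cup V_2$ and to $V_3\cup V_4$. Neither $\kappa$ nor $w'(\kappa)$ involves
$A'$, and neither $\kappa'$ nor $w(\kappa')$ involves $A$. If $\kappa$ involved
$A$, then $\kappa'$ would involve $A'$, and \eqref{comm} would contradict (T3).
The same holds for arrows with head $r$.

Hence $x=y\theta$, where $y\in\VB(V_1\cup V_2)$ and $\theta=z_1\cdots z_nt$ with
$t\in\VB(R)$. On $V_1\cup V_2$, the relation $xx'=x'x$ says that $y$ commutes
with $z_1z_2$. Also $\epsilon$ commutes with $x$ factor by factor. So $\theta$
and $\epsilon$ commute with each other and with all $y_i$ and $(P_V)_i$. We have
$\psi(\sigma_i)=y_i\theta$, so $y$ is a Yang--Baxter element. The transvection is
given by $\chi(\sigma_i)=\theta$ and $\chi(\tau_i)=\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the list of subgroups of $\SSS_n$ of index less than $\binom n2$
\cite[Theorem 5.2B]{DM}. Up to conjugacy they are $\SSS_n$, $\AAA_n$,
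$\SSS_{n-1}$, $\AAA_{n-1}$ (the last only for $n\ge6$), and the following
exceptions: one of index $6$ for $n=5$, and $\nu_6(\SSS_5)$, $\nu_6(\AAA_5)$ and
$\SSS_3\wr\SSS_2$ for $n=6$.

Let $\Pi$ be the union of the orbits of $\SSS_n$ in $\Omega$ with exceptional
stabilizers. If $\Pi$ is empty, Lemma \ref{local} applies. By Theorem \ref{YB},
conjugation by some $g_1\cdots g_n$ then makes $y$ standard. This completes the
proof for $n\ge7$.

Let $\Pi\ne\emptyset$. Since $m<\binom n2$, there are three cases. In each of
them, the stabilizers in $H$ of points of $\Pi$ and of points outside $\Pi$ have
different orders. By Lemma \ref{cent}, $\psi$ is a direct sum, and the summand on
$\Omega\setminus\Pi$ has just been treated. So we assume $\Omega=\Pi$.

\emph{Case 1: $n=5$ and $|\Pi|=6$.} Here $H$ acts simply transitively. By Lemma
\ref{cent}, the arrows of $\supp\kappa$ stay inside the two orbits of
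$(3\,4\,5)$. By Lemma \ref{rot}, $\kappa=1$. Thus $\psi$ takes values in
$\SSS_6$. Lemma \ref{local}, with $|V|=|R|=1$, shows that $\nu_6^{-1}\circ\psi$ is
$\pi_K$ or $\pi_P$.

\emph{Case 2: $n=6$ and $|\Pi|=10$.} The group $H$ has two orbits, with
stabilizers $\SSS_3$ and $\SSS_2\times\SSS_2$. These have index $1$ and $2$ in
their normalizers. By Lemma \ref{cent}, $\kappa=1$ and $x\in\{1,\psi(\tau_1)\}$.
So $\psi$ is exceptional.

\emph{Case 3: $n=6$ and $\Pi=\{1,\dots,6\}\times W$ with $|W|\le2$.} Here
$\psi(\tau_i)=u_i\epsilon$, where $u_i=\nu_6(\tau_i)$ and $\epsilon$ acts on $W$.
The even part of $H$ is transitive on $\{1,\dots,6\}$. Its point stabilizers
coincide exactly on the pairs $\{p,u_1p\}$. By Lemma \ref{cent}, $x$ is a product
of three copies of one element, placed on the sets $\{p,u_1p\}\times W$ and
invariant under the exchange of $p$ and $u_1p$. So $x$ commutes with $\nu_6(H)$,
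hence with $\epsilon$. Up to transvection, $\epsilon=1$. The element $x'$ has the
same description with $u_3$ in place of $u_1$.

Write $w(p,a)=(u_1^{e(a)}p,\pi(a))$ with $e(a)\in\{0,1\}$. Evaluating $ww'=w'w$
at $(1,a)$ gives $e\circ\pi=e$.

Suppose first that $e$ is constant. Fix $q\in\{1\}\times W$, and apply (T3) to
\eqref{comm} with the sets of arrows from $q$ to $\{2\}\times W$ and to
$\{3\}\times W$. As in Lemma \ref{local}, $\kappa$ does not involve the first
set. By symmetry, $x$ is $u_1^e$ times a product of six copies of an element of
$\VB(W)$. Thus $\psi$ is a transvection of a sum of exceptional homomorphisms.

Suppose now that $W=\{a,b\}$ with $e(a)=1$ and $e(b)=0$. Take the tree whose set
of type $p$ is the single arrow from $(1,b)$ to $(p,a)$. The elements $x$ and $x'$
permute the types by $u_1$ and $u_3$. Only types $1$ and $2$ occur on $[o,xo]$.
An axis of $x$ would therefore carry only these types, and could not be preserved
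by $x'$. So $x$ is elliptic, and likewise $x'$.

As they fix no type, each of them fixes a unique vertex, which is central. As
they commute, it is the same vertex $v$, and $v\in[o,xo]\cap[o,x'o]$. By (T1),
$v=go$ with $g\in K[\supp\kappa\cap\supp\kappa']$. Only the factor of $g$ on
$\{1\}\times W$ moves $o$. Conjugating by six copies of this factor removes from
$\kappa$ all arrows from copies of $b$ to copies of $a$. The opposite arrows are
then removed in the same way, as in Lemma \ref{split}. Now $\psi$ is a direct sum
of two homomorphisms with $|W|=1$, and these are exceptional.
\end{proof}

\section{Three and four strands}\label{s7}

\begin{proof}[Proof of Theorem \ref{small}]
The listed maps satisfy the defining relations, by direct substitution.
Conversely, by Theorem \ref{finite} we may assume $\psi(\SSS_n)\subset\SSS_m$. If
this restriction is Abelian, the $\psi(\tau_i)$ are all equal. The mixed
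relations then make the $\psi(\sigma_i)$ all equal, which gives (1). Otherwise
the restriction is conjugate to one of those in (2)--(4). Put
$a=\psi(\sigma_1)$ and $b=\psi(\sigma_2)=cac^{-1}$. Since $aba=bab$, the elements
$a$ and $b$ commute only if they are equal.

\emph{Case (3).} By Lemma \ref{cent}, $a=y$ or $a=y\tau_3$, with $y\in\VB_2$. In
the first case $y$ is a Yang--Baxter element with $|V|=1$. In the second case,
commutation with $\psi(\sigma_3)$ shows that $y$ commutes with $\tau_1$. So
$y\in\{1,\tau_1\}$. If $y=\tau_1$, then $a$ and $b$ are distinct and commute,
which is impossible.

\emph{Case (4).} We may take $m=4$. By Lemma \ref{cent}, $a=\kappa_{34}w$, where
$w\in\langle\tau_1,\tau_3\rangle$ and $\kappa_{ij}$ denotes a fixed word in
$\delta_{i,j}$ and $\delta_{j,i}$. As above, $w\ne\tau_1\tau_3$. For
$w=1,\tau_1,\tau_3$, the braid relation reads, respectively,
\begin{align*}
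\kappa_{34}\kappa_{14}\kappa_{34}&=\kappa_{14}\kappa_{34}\kappa_{14},\\
\kappa_{34}\kappa_{24}\kappa_{14}&=\kappa_{14}\kappa_{24}\kappa_{34},\\
\kappa_{34}\kappa_{13}\kappa_{41}&=\kappa_{14}\kappa_{31}\kappa_{43}.
\end{align*}
Apply (T3) to the arrows $(3,4),(1,4)$ in the first two equations, and to
$(3,4),(3,1)$ in the third. Then apply it to the opposite arrows. This gives
$\kappa_{34}=1$.

\emph{Case (2).} The group $\VB_3$ acts on the tree of Lemma \ref{rot}, with edge
stabilizers conjugate to $\langle c\rangle$. By that lemma, no non-trivial element
fixes a line. So a non-trivial element commuting with a hyperbolic element is
hyperbolic with the same axis. Put $d=cbc^{-1}=c^{-1}ac$.

Suppose that $a$ is hyperbolic. The element $h=c^{-1}ab$ commutes with $a$, and
$h'=cba$ commutes with $b$. Moreover $hh'=d\,aba=d\,bab=h'h$. If $h$ and $h'$ were
both non-trivial, $a$ and $b$ would have the same axis. Then $c$ would preserve it
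and, being of order $3$, fix it. So $ab=c$ or $ba=c^{-1}$. In both cases $u=aba$
satisfies $u^2=(ab)^3=1$, and $a=c^{-1}u$ or $a=c\,(c^{-1}uc)$.

Suppose that $a$ is elliptic. By Lemma \ref{fix}(1), the fixed subtrees of
$a,b,d$ meet pairwise. Their intersection is thus non-empty and $c$-invariant, so
it contains a vertex fixed by $c$. Hence $a$ lies in $\SSS_3$, in
$G=K[C]\rtimes\langle c\rangle$, or in $\tau_1G\tau_1$. All elements of $\SSS_3$
are in the list. Replacing $a$ by $\tau_1a\tau_1$ preserves both the braid
relation and the list. So assume $a\in G\setminus\langle c\rangle$. Then $a\ne b$
by Lemma \ref{rot}.

View $G$ as a mapping class group of the sphere $D_C$, and let
$z=(ab)^3=(aba)^2$. Torsion elements of $G$ are conjugate into
$\langle c\rangle$. So if $z$ had finite order, we would get $aba=1$ and $a=b$. If
$z$ were pseudo-Anosov, its centralizer would be virtually cyclic, and torsion
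free by Lemma \ref{rot}, hence cyclic. Again we would get $a=b$. So $z$ has a
non-empty canonical reduction system. Two distinct disjoint curves in $D_C$ are
never in the same $G$-orbit. Hence $a$ and $b$ preserve a common essential curve.

This curve surrounds two of the five marked points. If these are not the two
poles, then $a$ and $b=cac^{-1}$ fix a common puncture on the equator, so both
are pure. They then lie in a group $\Z\times F_2$, where the braid relation forces
$a=b$. So the curve surrounds the poles, and $a,b$ fix a cut $\gamma$.

Now $b$ fixes $\gamma$ and $c\gamma$. These cuts are distinct, since the
stabilizer $B_3$ of $\gamma$ is torsion free. So $b$ is supported in the
complementary discs of $\gamma\cup c\gamma$, none of which contains all three
punctures. Thus $b$, and so $a$, is the $k$-th power of a half twist. Let $\xi$ be
the arc of $a$, so that $c\xi$ is the arc of $b$. Both are disjoint from $\gamma$.

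Map the stabilizer of $\gamma$ to ${\rm SL}_2(\Z)$. The braid relation forces
$k=\pm1$, and forces $\xi$ and $c\xi$ to meet only in one endpoint. So
$\xi,c\xi,c^2\xi$ form an embedded $c$-invariant triangle. Its image in
$D_C/\langle c\rangle$ is a simple loop, based at the puncture, that separates the
poles. Such a loop is unique up to isotopy. So the triangle is the equator, and
$a=\delta_{i,j}^{\pm1}$.
\end{proof}

\end{document}
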